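\documentclass[aps,pra,reprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Exact cancellation of addressing crosstalk in entangling gates\\
for guided-light control of Ba$^+$ qubits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guided-light addressing provides each ion of a Ba$^+$ chain with its own modulator at an intensity crosstalk near $10^{-4}$, which still drives the neighbours at 1\% of the Rabi rate. Existing echo and pulse-shaping protocols remove this leakage from entangling gates to a finite order. We present a gate that removes it to all orders without calibrating it. The gate drives one channel at a time and uses four echo pulses, all on the two target ions. In the standard multimode M{\o}lmer--S{\o}rensen model with ideal echoes, its propagator is exactly independent of the crosstalk matrix, whatever the size, phase and range of the entries. This includes leakage between the targets. When the echoes are driven through the same leaky channels, the error falls exponentially with their length while the entangling pulses stay fixed. For 16 ions at $10^{-4}$ intensity crosstalk, echoes of 18 $\pi$ pulses bound the crosstalk error by $5\times10^{-15}$ in operator norm. We also prove that no circuit of closed-loop gates can be exact. The cost is a gate time proportional to the inverse of the smallest mode spacing. All results are analytical.
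\end{abstract}

\maketitle

\section{Introduction}

Quantum information processing with an ion chain relies on laser beams that act on chosen ions and leave the others alone. Barium is well suited to this task because its Raman transition can be driven at 532~nm, where waveguides and fiber modulators are available. Binai-Motlagh \emph{et al.}\ used these components to build a 16-channel guided-light individual addressing system (GLIAS), with fast control of the amplitude, frequency and phase of every channel \cite{GLIAS}. Its nearest-neighbour intensity crosstalk is of order $10^{-4}$ on most channels and $10^{-3}$ on three. With a global second Raman beam, the lower figure gives a Rabi-rate crosstalk $\epsilon\approx10^{-2}$, and they project $10^{-4}$ if both beams are addressed. Photonic chips \cite{Sotirova}, compact deflectors \cite{Yu} and double-sided addressing \cite{Chen} have been developed since, the last reaching $\epsilon$ of order $10^{-3}$. With optics alone, the error in the gate unitary remains linear in $\epsilon$.

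For single-qubit gates, narrowband composite pulses suppress this error to high order \cite{IvanovLocal,Merrill}. Entangling gates are harder, and Table~\ref{tab:methods} compares four existing approaches. Cancellation light removes the leaked field, but needs its amplitude and optical phase to be known \cite{Flannery}. Spin echoes between two M{\o}lmer--S{\o}rensen (MS) gates cancel the coupling of targets to spectators \cite{Parrado,Fang}. Engineering the mode phases does the same without echoes \cite{Kashyap}. Both leave a spectator--spectator coupling of order $\epsilon^2$, whose removal is raised as further work in Ref.~\cite{Kashyap}. Neither removes the light that one target's beam puts on the other target. That light changes the gate angle at order $\epsilon$, by an amount that drifts with the relative phase of the two beams. Composite two-qubit gates reach higher orders by using more entangling gates \cite{IvanovTwo,Torosov}. Spectators can also be hidden in auxiliary levels \cite{Parrado}, which takes pulses on each of them and leaves the leakage between targets.

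\begin{table*}
\begin{tabular}{l|l|c}
Method & Crosstalk error left in the unitary & Calibration free\\ \hline
Optics alone \cite{GLIAS} & order $\epsilon$ & \checkmark\\
Cancellation light \cite{Flannery} & linear in the calibration error & \\
Echo between closed loops \cite{Parrado,Fang} & $\epsilon^2$ on spectators, $\epsilon$ between targets & \checkmark\\
Mode-phase engineering \cite{Kashyap} & $\epsilon^2$ on chosen neighbours, $\epsilon$ between targets & \checkmark\\
Composite two-qubit gates \cite{IvanovTwo,Torosov} & finite order, set by the number of entangling gates & \checkmark\\
This work, ideal echoes & zero & \checkmark\\
This work, leaky echoes of $2n$ pulses & $\epsilon^n$, with the entangling pulses fixed & \checkmark
\end{tabular}
\caption{Methods for reducing addressing crosstalk in entangling gates. Here $\epsilon$ is the Rabi-rate crosstalk.}
\label{tab:methods}
\end{table*}

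We show that the per-channel control of the GLIAS is enough to remove crosstalk from the entangling interaction entirely. Consider $N$ ions with $M$ distinct mode frequencies $\nu_m$, and let $\Delta$ be the smallest spacing in the set $\Lambda=\{\pm\nu_m\}$. Our main result, for the model of Sec.~\ref{sec:model}, is the following.

\emph{Let ions $j$ and $k$ couple to a common mode. For any angle $\theta$ and any $\tau>2.52\times2\pi/\Delta$, there is a sequence of eight sideband pulses of duration $\tau$ and four $Z$ pulses on these two ions whose propagator $U$ equals $e^{i\theta X_jX_k}$ for every crosstalk matrix. Each $Z$ pulse can be replaced by $2n$ carrier $\pi$ pulses with Rabi-rate crosstalk at most $\kappa$, where $n$ is any power of three. Then}
\begin{equation}
\|U-e^{i\theta X_jX_k}\|\le4\sqrt2\,(N-1)\,(\pi\kappa/2)^n. \label{eq:main}
\end{equation}
The norm is the operator norm on all spins and modes, so the bound holds for every input state.

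Several ingredients are known. A gate made of four conditional displacements is due to Milburn \emph{et al.}\ \cite{Milburn}. Gates that address their targets in turn appear in Refs.~\cite{Hou,Luan}. Placing a $\pi$ pulse between opposite displacements is the echoed conditional displacement of circuit QED \cite{Eickbusch}, and multitone control of mode phases is developed in Ref.~\cite{Shapira}. What we add is a combination that is exact under unknown crosstalk, together with a proof that the multimode pulses it needs exist, with bounds on their duration and power.

\section{System design}

After stating the model, we build the gate from three parts: a displacement conditioned on one ion only, a loop of four such displacements, and the echo pulses.

\subsection{Addressing model}\label{sec:model}

Let $C_{ij}$ be the complex field that channel $j$ puts on ion $i$, relative to its field on ion $j$. Thus $C_{jj}=1$, and the phase of channel $j$ defines the Pauli operator $X_j$. The other entries are unknown and need not be small. Each channel carries tones placed symmetrically about the carrier, described by a real waveform $f_j(t)$ equal to half the instantaneous Rabi rate. The MS Hamiltonian \cite{MS} is
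\begin{align}
H(t)&=\sum_{i,j,m}f_j(t)\,S_{ij}\,\eta_{im}\left(a_me^{-i\nu_mt}+a_m^\dagger e^{i\nu_mt}\right),\nonumber\\
S_{ij}&=C_{ij}\sigma_i^++C_{ij}^*\sigma_i^-, \label{eq:H}
\end{align}
where $\eta_{im}$ are the Lamb--Dicke parameters. This is the model used for crosstalk in Refs.~\cite{Fang,Kashyap}. It is first order in $\eta$, assumes known mode frequencies, and omits the off-resonant carrier, light shifts and decoherence.

Carrier pulses are treated as acting on the spins only. A pulse of area $\vartheta$ and phase $\phi$ in channel $j$ rotates ion $i$ by $|\kappa_{ij}|\vartheta$ about the equatorial axis at angle $\phi+\arg\kappa_{ij}$. Here $\kappa_{jj}=1$, and $|\kappa_{ij}|\le\kappa$ for $i\ne j$.

For a real or complex waveform $u$, write $\hat u(\omega)=\int u(t)e^{i\omega t}dt$ and define its \emph{area} at frequency $\mu$ by
\begin{align}
A_\mu[u]&=\operatorname{Im}\iint_{t>t'}u(t)u^*(t')e^{i\mu(t-t')}\,dt\,dt'\nonumber\\
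&=\mathrm{P.V.}\!\int\frac{|\hat u(\omega)|^2}{\mu-\omega}\frac{d\omega}{2\pi}. \label{eq:area}
\end{align}
We say that $u$ is \emph{closed} at $\mu$ if $\hat u(\mu)=0$.

Operators $S_{ij}$ from different channels need not commute, so we switch on one channel $j$ at a time. The operators $Q_m=\sum_i\eta_{im}S_{ij}$ then commute with each other. The Magnus series ends at second order and gives the propagator
\begin{equation}
\prod_mD_m\!\left(-i\hat f_j(\nu_m)Q_m\right)\exp\!\left(iA_{\nu_m}[f_j]\,Q_m^2\right), \label{eq:prop}
\end{equation}
where $D_m(\beta)=\exp(\beta a_m^\dagger-\beta^*a_m)$.

\subsection{Single-ion displacement}

Choose a bus mode $b$. We call a real waveform $p$ a \emph{clean kick} if
\begin{gather}
|\hat p(\nu_b)|=\alpha>0,\qquad \hat p(\nu_m)=0\quad(m\ne b),\nonumber\\
A_{\nu_m}[p]=0\quad\text{for all }m. \label{eq:clean}
\end{gather}
Clean kicks are constructed in Sec.~\ref{sec:results}. By Eq.~\eqref{eq:prop}, such a kick produces $D_b(\beta Q_b)$ with $|\beta|=\alpha$. Scaling $p$ sets $\alpha$, and a delay of less than one period of the bus mode sets the phase of $\beta$.

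Write $Q_m=\eta_{jm}X_j+R_m$. The operator $R_m=\sum_{i\ne j}\eta_{im}S_{ij}$ contains all the crosstalk. The pulse $Z_j$ reverses $X_j$ and commutes with $R_m$. Two opposite kicks around this pulse therefore give
\begin{align}
V_j(\beta)&=D_b(\beta Q_b)\,Z_j\,D_b(-\beta Q_b)\nonumber\\
&=D_b\big(\beta(\eta_{jb}X_j+R_b)\big)\,D_b\big(\beta(\eta_{jb}X_j-R_b)\big)Z_j\nonumber\\
&=D_b(2\beta\eta_{jb}X_j)\,Z_j. \label{eq:block}
\end{align}
The two displacements are collinear, so they combine without a phase. The matrix $C$ has dropped out. During this block the other target is just another spectator, and the leakage onto it cancels too.

\subsection{Gate sequence}

The gate is $U=[V_k(\pm i\beta)V_j(\beta)]^2$, which contains eight kicks and four $Z$ pulses. Put $x=\pm2i\beta\eta_{kb}X_k$ and $y=2\beta\eta_{jb}X_j$. The $Z$ pulses reverse two of the displacements and then cancel in pairs, so
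\begin{align}
U&=D_b(x)D_b(y)D_b(-x)D_b(-y)\nonumber\\
&=\exp\left(\pm8i\alpha^2\eta_{jb}\eta_{kb}X_jX_k\right). \label{eq:gate}
\end{align}
Every angle $\theta$ is available when $\eta_{jb}\eta_{kb}\ne0$. The crosstalk needs to be constant only within each block.

\subsection{Echo pulses}\label{sec:echo}

The $Z$ pulses must themselves be driven through leaky channels. We use the known $\pi/3$ recursion \cite{Tycko,Grover}, and include the short calculation. Let $P_\phi=e^{-i\phi Z/2}$. Advancing every phase of a pulse sequence $W$ by $\phi$ gives $W^{(\phi)}=P_\phi WP_\phi^\dagger$ on each ion. Reversing the order and advancing the phases by $\pi$ gives $W^\dagger$. Starting from a single $\pi$ pulse $W_1$, set
\begin{equation}
W_{3n}=W_n\,(W_n^\dagger)^{(\pi/3)}\,W_n^{(2\pi/3)}.
\end{equation}
On one ion, write $W_n|0\rangle=c_0|0\rangle+c_1|1\rangle$. Up to a phase, $P_{\pi/3}=\operatorname{diag}(\zeta,1)$ with $\zeta=e^{-i\pi/3}$, and $\zeta(\zeta-1)=-1$. Hence, again up to a phase,
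\begin{equation*}
\langle1|W_{3n}|0\rangle=c_1\left[1+(\zeta-1)(\zeta|c_0|^2+|c_1|^2)\right]=\zeta c_1|c_1|^2.
\end{equation*}
The off-diagonal entries of $W_n$ on ion $i$ thus have modulus $s_i^n$, where $s_i=|\sin(\pi|\kappa_{ij}|/2)|$.

Now apply the $2n$ pulses $(W_n^\dagger)^{(\phi)}W_n$ with $|\phi|\le\pi/2$. On the target, $W_n$ is purely off-diagonal and the result is $P_{2\phi}$. On any other ion, the distance from the identity is
\begin{equation}
\|[P_\phi,W_n]\|=2|\sin(\phi/2)|\,s_i^n\le\sqrt2\,(\pi\kappa/2)^n. \label{eq:echo}
\end{equation}
The choice $\phi=\pi/2$ gives the echo $-iZ_j$. Conjugating by an ordinary pulse tilts the rotation axis without changing this distance, so every single-qubit gate obeys the same bound.

\section{Results}\label{sec:results}

\subsection{Kick duration}

Write $K=\tau\Delta/2\pi$. We show that a clean kick of duration $\tau$ exists whenever $K>2.52$.

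The conditions \eqref{eq:clean} depend only on $|\hat p|^2$, and the closure and area conditions are linear in it. Call $\rho(\omega)$ a \emph{$\tau$-spectrum} if it is nonnegative and integrable and its inverse Fourier transform vanishes outside $[-\tau,\tau]$. Its areas are defined by the second line of Eq.~\eqref{eq:area}. By the Boas--Kac theorem \cite{BoasKac}, every $\tau$-spectrum equals $|\hat p|^2$ for a square-integrable $p$ of duration $\tau$. If $\rho$ is even, the minimum-phase factor $p$ can be taken real.

It therefore suffices to find a $\tau$-spectrum that is positive at $\nu_b$, vanishes on $\Lambda\setminus\{\pm\nu_b\}$, and has zero area at every point of $\Lambda$. Its even part has the same properties, because the area of $\rho(-\omega)$ at $\mu$ is minus that of $\rho(\omega)$ at $-\mu$.

\emph{Removing the areas.} Let $\tau_0=2.52\times2\pi/\Delta$ and $\ell=(\tau-\tau_0)/2$. The area vectors $(A_\mu)_{\mu\in\Lambda}$ of $\ell$-spectra form a convex cone. If this cone were not all of $\mathbb R^{2M}$, some real $z\ne0$ would satisfy $\sum_\mu z_\mu A_\mu[u]\ge0$ for every $u$ of duration $\ell$. Take $u$ to be two narrow bumps of unit integral, with separation $s\in(0,\ell)$ and relative phase $\varphi$. As the bumps narrow, the sum tends to $\operatorname{Im}(e^{i\varphi}\sum_\mu z_\mu e^{i\mu s})$. This is negative for some $s$ and $\varphi$, a contradiction.

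We can thus start from any $\ell$-spectrum that is positive at $\nu_b$ and add a second one that cancels its areas. Call the sum $G$.

\emph{Closing the other modes.} We use Proposition 2.3 of Ref.~\cite{FG}. Let $n_c\ge10^3$, and let points of $\mathbb R/\mathbb Z$ be separated by at least $1.26/n_c$. Then any values of modulus one at these points are interpolated by some $q(t)=\sum_{|r|\le n_c}q_re^{2\pi irt}$ with $|q|\le1$ everywhere.

Put $h=\tau_0/2n_c$. For large $n_c$, the points $\mu h/2\pi$ with $\mu\in\Lambda$ have the required separation. We may therefore choose $q$ so that
\begin{equation*}
B(\omega)=e^{i\omega(\ell+\tau_0/2)}\,q(\omega h/2\pi)
\end{equation*}
equals $-1$ at $\pm\nu_b$ and $+1$ on the rest of $\Lambda$. Set
\begin{equation}
\rho=G\,(1-\operatorname{Re}B)\ge0 .
\end{equation}
The function $B$ contains only terms $e^{i\omega s}$ with $\ell\le s\le\ell+\tau_0$, so $GB$ contains only $0\le s\le\tau$. Hence $\rho$ is a $\tau$-spectrum. It has the required zeros, and $\rho(\nu_b)=2G(\nu_b)>0$. Since $GB$ is causal, the Kramers--Kronig relation gives the area of $\operatorname{Re}(GB)$ at $\mu$ as $\frac12G(\mu)\operatorname{Im}B(\mu)$. This vanishes on $\Lambda$, as do the areas of $G$. The clean kick therefore exists, and Eq.~\eqref{eq:gate} proves the exact part of the main result.

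\emph{Lower bound.} Let $\nu\ne\nu'$ be two modes other than the bus, with mean $\bar\nu$. Put $\hat g=\hat p/[(\omega-\nu)(\omega-\nu')]$. Closure implies that $g$ is supported in the same interval as $p$ and vanishes at its ends. Subtracting the two area conditions gives
\begin{equation*}
\int|\hat g|^2\left[(\omega-\bar\nu)^2-\tfrac14(\nu-\nu')^2\right]d\omega=0 .
\end{equation*}
By Wirtinger's inequality, the mean of $(\omega-\bar\nu)^2$ under $|\hat g|^2$ is at least $(\pi/\tau)^2$. Thus $\tau\ge2\pi/|\nu-\nu'|$. When $\Delta$ is set by two modes other than the bus, our duration is within a factor of 2.52 of the shortest possible clean kick.

\subsection{Drive power}\label{sec:power}

The preceding construction does not bound the power. For $K\ge10$, a second construction gives a clean kick with
\begin{gather}
E\equiv\int p^2dt\le\frac{\pi^2\alpha^2}{4\tau}\,\Gamma,\qquad
\max p^2\le\frac{7(2M+1)E}{\tau},\nonumber\\
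\Gamma=\frac{1+17\sqrt M/(K-8)}{(1-1/K)^2}. \label{eq:power}
\end{gather}
It combines a resonant pulse on the bus with one detuned correction near each point of $\Lambda$.

Choose units in which the time interval is $[-\pi,\pi]$, so the points of $\Lambda$ are at least $K$ apart. Norms of waveforms are $L^2$ norms. We need three standard estimates.

(i) For points separated by at least $\gamma$, the matrix with entries $1/(\mu-\lambda)$ off the diagonal and zero on it has norm at most $\pi/\gamma$. The Gram matrix of the functions $e^{-i\mu t}$ is at least $2\pi(1-1/\gamma)$ \cite{MV}.

(ii) If $u$ vanishes at $\pm\pi$, then $\|L_cu\|\ge\|u\|/2$ for all real $c$, where $L_c=i\,d/dt-c$. This is Wirtinger's inequality.

(iii) If $u$ is closed at $\mu$, then $|A_\mu[u]|\le\|u\|^2$. This follows by expanding the closed curve $\int_{-\pi}^tu\,e^{i\mu t'}dt'$ in a Fourier series.

\emph{Elementary pulses.} Let $c=\nu_b$, or $c=\lambda\mp3/2$ for some $\lambda\in\Lambda$. The unit vector $w=\pi^{-1/2}\cos(t/2)e^{-ict}$ has
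\begin{equation*}
\hat w(c+\xi)=\frac{\cos\pi\xi}{\sqrt\pi\,(1/4-\xi^2)} .
\end{equation*}
Let $v$ be the orthogonal projection of $L_cw$ onto the span of $e^{-i\mu t}$, $\mu\in\Lambda\cup\{c\}$, and put $y=L_cw-v$. Since $\hat y(c)=0$, we have $y=L_c\tilde u$ with $\tilde u(\pm\pi)=0$. The pulse $u=\tilde u/\|\tilde u\|$ is closed on $\Lambda\setminus\{c\}$.

The transform of $L_cw$ is $\xi\hat w$, which vanishes at $\xi=0,\pm3/2$. At the remaining points of $\Lambda$, its squared modulus is at most $1.01/(\pi\xi^2)$. The $r$th such point on either side has $|\xi|\ge0.85rK$, and $|\xi|\ge rK$ if $c=\nu_b$. Estimate (i), with $\gamma=3/2$ or $\gamma=K$ respectively, gives
\begin{equation}
\|v\|^2\le\frac{0.7}{K^2},\qquad \|v\|^2\le\frac{0.19}{K^2}\ \text{ if }c=\nu_b. \label{eq:v}
\end{equation}

Because $L_c^2w=w/4$, integration by parts gives
\begin{equation}
\langle w,\tilde u\rangle=4\|y\|^2=1-4\|v\|^2 . \label{eq:overlap}
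\end{equation}
In particular $\|\tilde u\|\ge4\|y\|^2$, so
\begin{equation*}
\sigma^2\equiv\|L_cu\|^2\le\frac1{4(1-4\|v\|^2)}\le0.2573 .
\end{equation*}
Let $\bar\xi=\langle u,L_cu\rangle$. Estimate (ii) at the frequency $c+\bar\xi$ gives $\bar\xi^2\le\sigma^2-1/4$, and hence $|\bar\xi|+\sigma^2\le0.35$.

For $\mu\in\Lambda\setminus\{c\}$, put $d=\mu-c$ and insert
\begin{equation*}
\frac1{d-\xi}=\frac1d+\frac{\xi}{d^2}+\frac{\xi^2}{d^2(d-\xi)}
\end{equation*}
into Eq.~\eqref{eq:area}. The last term contributes $A_\mu[L_cu]/d^2$, and $L_cu$ is closed at $\mu$. By (iii),
\begin{equation}
\left|A_\mu[u]-1/d\right|\le0.35/d^2 . \label{eq:atom}
\end{equation}
Denote the pulse with $c=\lambda\mp3/2$ by $u_\lambda^\pm$. Equation~\eqref{eq:atom} gives
\begin{gather}
\pm A_\lambda[u_\lambda^\pm]\ge\tfrac12,\nonumber\\
\left|A_\mu[u_\lambda^\pm]-\frac1{\mu-\lambda}\right|\le\frac{2.25}{(\mu-\lambda)^2}\quad(\mu\ne\lambda). \label{eq:atoms}
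\end{gather}

\emph{Cancelling arbitrary areas.} For $x\in\mathbb R^{2M}$, form the spectrum $\sum_\lambda E_\lambda|\hat u_\lambda^\pm|^2$, where the sign is that of $x_\lambda$ and $E_\lambda=x_\lambda/A_\lambda[u_\lambda^\pm]\ge0$. This spectrum vanishes on $\Lambda$. Its area vector is $x+\Phi(x)$, where $\Phi$ collects the terms with $\mu\ne\lambda$.

Each $E_\lambda$ is continuous and piecewise linear in $x_\lambda$, vanishes at zero, and has slope at most 2 in modulus. We bound the $1/(\mu-\lambda)$ part of $\Phi$ by (i), and the remainder in Eq.~\eqref{eq:atoms} by its row and column sums. The Euclidean Lipschitz constant of $\Phi$ is then at most
\begin{equation*}
2\left(\frac\pi K+\frac{2.25\,\pi^2}{3K^2}\right)<\frac8K<1 .
\end{equation*}
For any vector $a$, the iteration $x\mapsto-a-\Phi(x)$ therefore converges. Its limit gives a spectrum with areas $-a$ and
\begin{equation}
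\sum_\lambda E_\lambda\le2\sqrt{2M}\,\frac{K\|a\|}{K-8}. \label{eq:sumE}
\end{equation}

\emph{Assembling the kick.} Let $u_0$ be the pulse with $c=\nu_b$, and let $a$ be its area vector. By (ii), $\|\tilde u\|\le2\|y\|$. Equations \eqref{eq:v} and \eqref{eq:overlap} then give $\langle w,u_0\rangle\ge(1-4\|v\|^2)^{1/2}$ and $\|u_0-w\|\le0.88/K$. Consequently
\begin{equation*}
|\hat u_0(\nu_b)|\ge(4/\sqrt\pi)(1-1/K).
\end{equation*}
The form $A_{\nu_b}$ has a Hermitian kernel of modulus $1/2$, so its norm is at most $\pi$. It vanishes on $w$, so $|a_{\nu_b}|\le5.53/K$. By Eq.~\eqref{eq:atom}, the other entries of $a$ have combined norm at most $1.88/K$. Thus $\|a\|\le6/K$.

Add the correcting spectrum to $|\hat u_0|^2$, take the even part, and factor it. The result is a clean kick with $\alpha^2=|\hat u_0(\nu_b)|^2/2$ and $E=1+\sum_\lambda E_\lambda$. With Eq.~\eqref{eq:sumE}, this gives the first bound in Eq.~\eqref{eq:power}.

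For the peak, the Cauchy--Schwarz inequality with weight $\sigma^2+\xi^2$ gives $\int|\hat u|\,d\omega/2\pi\le\sqrt\sigma$ for each of the $2M+1$ elementary pulses. Since $\sigma<0.51$,
\begin{equation*}
\max p^2\le\Big(\int|\hat p|\frac{d\omega}{2\pi}\Big)^2\le1.02\,(2M+1)E .
\end{equation*}
Restoring the units gives the second bound.

The light delivered by the addressing channels is proportional to $\sum_j\int f_j^2dt$. For a total kick time $T=8\tau$, this sum is at most $2\pi^2\Gamma|\theta|/(|\eta_{jb}\eta_{kb}|T)$. A near-resonant, single-loop MS gate on the same mode has $4\pi$ in place of $2\pi^2\Gamma$, and a two-loop echoed gate has $8\pi$. As $K\to\infty$ we have $\Gamma\to1$. In that limit the exact gate needs less sideband light than the first-order echo of equal duration.

\subsection{Crosstalk characterisation}

Replace the four ideal $Z$ pulses by the sequences of Sec.~\ref{sec:echo}, absorbing their duration into the delays between kicks. By Eq.~\eqref{eq:echo}, each differs from $-iZ$ on its target by at most $\sqrt2(N-1)(\pi\kappa/2)^n$ on the whole chain. Errors in a product of unitaries at most add, and $(-i)^4=1$. This proves Eq.~\eqref{eq:main}.

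Table~\ref{tab:bounds} evaluates the bound for the GLIAS, assuming pessimistically that all 15 other ions receive the nearest-neighbour intensity. Motion-insensitive echoes can be driven by two co-propagating tones of suitable polarisation in the addressed channel. In that case $\kappa$ is the intensity crosstalk. We also list the more conservative case in which $\kappa$ is the field crosstalk. At the $2\pi\times1$~MHz design Rabi rate of Ref.~\cite{GLIAS}, an echo takes 3~$\mu$s for $n=3$ and 9~$\mu$s for $n=9$.

\begin{table}
\begin{tabular}{c|c|c}
Intensity crosstalk $\epsilon^2$ & $\kappa=\epsilon^2$, $n=3$ & $\kappa=\epsilon$, $n=9$\\ \hline
$10^{-4}$ & $3.3\times10^{-10}$ & $5.0\times10^{-15}$\\
$10^{-3}$ & $3.3\times10^{-7}$ & $1.6\times10^{-10}$
\end{tabular}
\caption{The bound \eqref{eq:main} for $N=16$. The crosstalk infidelity is at most the square of each entry. Other error sources are not included.}
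\label{tab:bounds}
\end{table}

Our echoes act while the motional loop is open, and exactness cannot be obtained with closed loops alone. Consider any finite circuit of perfect single-qubit gates and pulses \eqref{eq:H} whose waveforms are all closed on every mode. Any number of channels may be on together. \emph{If this circuit is independent of $C$, up to a phase, on an open set of real matrices with unit diagonal, then it is a product of single-qubit gates.}

To see this, note that $S_{ij}=C_{ij}X_i$ for real $C$. Up to a phase, each pulse is then $\exp(i\sum_{i<k}\theta_{ik}X_iX_k)$. The angle $\theta_{ik}$ is a symmetric bilinear form in $\sum_jC_{ij}f_j$ and $\sum_lC_{kl}f_l$. It therefore lies in the real span $\mathcal V$ of the polynomials
\begin{equation*}
C_{ij}C_{kl}+C_{il}C_{kj},\qquad i<k,\ j\le l .
\end{equation*}
The only ones with a constant term are $1+C_{ik}C_{ki}$, and each monomial $C_{ik}C_{ki}$ occurs in no other. So $\mathcal V$ contains no nonzero constant.

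Expanding each pulse in the $X$ basis writes the circuit as a finite sum $U\otimes U^*=\sum_{g\in\mathcal V}T_ge^{ig(C)}$ with constant matrices $T_g$. Exponentials of polynomials whose differences are nonconstant are linearly independent. If the sum is constant, then $T_g=0$ for all $g\ne0$, and the sum equals $\sum_gT_g$. That is its value with all entangling pulses deleted, which proves the claim.

\subsection{Faster and parallel operation}

The price of exactness with four echoes is time. Take $M=16$, $\Delta=2\pi\times10$~kHz, $\eta_{jb}=\eta_{kb}=0.025$ and $\theta=\pi/4$ as an illustration. An exact gate then exists at $T=2.1$~ms. At $T=8$~ms, Eq.~\eqref{eq:power} also guarantees a peak Rabi rate below $2\pi\times0.7$~MHz. Both are much longer than the 250~$\mu$s gates of Ref.~\cite{Kashyap}. At the 8~ms motional coherence time reported in Ref.~\cite{Fang}, we would expect decoherence to outweigh the gain. The first two variants below avoid the time constraint, and the third couples many pairs in one sequence.

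\emph{Short kicks.} Keep the closure conditions in Eq.~\eqref{eq:clean} and drop the area conditions. Such kicks exist for every duration, at a cost in power, because the functions $e^{i\mu t}$ are linearly independent. By Eq.~\eqref{eq:prop}, the block \eqref{eq:block} is then multiplied by the exponential of
\begin{equation*}
i\sum_mA_{\nu_m}[p]\left[(\eta_{jm}X_j+R_m)^2+(\eta_{jm}X_j-R_m)^2\right].
\end{equation*}
Up to a phase, this factor is $\exp(2i\sum_mA_{\nu_m}[p]R_m^2)$, which is of second order in the crosstalk. Every first-order term still cancels, including the one between the targets.

\emph{Parallel channels.} Suppose several channels are on during an interval, with arbitrary waveforms, and no ion is lit by more than one of them. This allows every third channel if the leakage reaches only nearest neighbours, and one channel for arbitrary $C$. Then at most $2M+N$ ideal, instantaneous $Z$ pulses on each unaddressed ion remove the crosstalk exactly, with no change to the waveforms.

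Indeed, the pulses multiply the waveform seen by ion $i$ by a sign function $\chi_i(t)$. All spin operators in $H$ commute, so the Magnus series again ends at second order. Set $\chi_i=1$ on the addressed ions and treat the others in turn. Ion $i$ must have zero displacement in $M$ modes and zero coupling to each of at most $N-1$ ions already treated. These conditions say that $\chi_i$ is orthogonal to at most $2M+N-1$ real integrable functions, which do not depend on the values of $C$. By the Hobby--Rice theorem \cite{HobbyRice}, any $r$ such functions are orthogonal to some sign function with at most $r$ switches. One more pulse restores the frame if needed. Decoupling unaddressed ions from a spin-dependent force has previously been used with microwave gates \cite{Smith}.

\emph{Multi-ion gates.} For $K\ge10$, Sec.~\ref{sec:power} supplies closed real waveforms with any prescribed areas. Appending one to an arbitrary kick cancels its areas and preserves its displacements. If $M=N$ and no $\eta_{jm}$ vanishes, Eq.~\eqref{eq:block} therefore extends to $V_j=\prod_mD_m(d_{jm}X_j)\,Z_j$ with arbitrary complex $d_{jm}$. Commuting the displacements gives
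\begin{equation*}
(V_N\cdots V_1)^2=\exp\Big(2i\sum_{j<k}X_jX_k\operatorname{Im}\sum_md_{km}d_{jm}^*\Big).
\end{equation*}
Choose $d_{jj}=1$, $d_{jm}=i\theta_{mj}/2$ for $m<j$, and $d_{jm}=0$ for $m>j$. The result is $\exp(i\sum_{j<k}\theta_{jk}X_jX_k)$ for every $C$. An arbitrary Ising gate thus needs only $2N$ echoes.

\section{Conclusion}

We have shown that an addressing system with one modulator per ion supports entangling gates that are exactly independent of its crosstalk matrix, given four ideal echo pulses. Circuits of closed-loop MS gates cannot have this property. When the echoes leak as well, the error can be made exponentially small by lengthening only the echoes. Together with the single-qubit gates of Sec.~\ref{sec:echo}, this gives a universal gate set whose crosstalk error, at the measured GLIAS leakage, lies many orders of magnitude below both the 1\% level of that system and the 0.01\% projected for its double-sided version.

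These conclusions hold within the model of Sec.~\ref{sec:model} and have not been tested experimentally. The leaked light itself is unchanged. Its light shifts, off-resonant carrier coupling and photon scattering remain, as do errors from imperfect $\pi$ pulses and mode drift, and these will exceed the smallest bounds in Table~\ref{tab:bounds}. The four-echo gate is best suited to chains with well-separated modes, and the short-kick variant is the natural first test in a long chain. Since the conditions on a clean kick are linear in its spectrum, the least-energy kick for a given trap is the solution of a convex program. It may be considerably better than our general bounds.

\end{document}
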